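\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\wCat}{\omega\mathrm{Cat}}
\newcommand{\CatSp}{\mathrm{CatSp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sus}{\Sigma^\infty_+}
\newcommand{\lpo}[1]{\mathbin{\vec{\amalg}_{#1}}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
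\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Gray tensor product, duality and absolute colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the absolute colimits and the dualizable objects for the Gray tensor product of categorical spectra: they are generated by shifts, lax pushouts and retracts. We also show that an $(\infty,\infty)$-category has a left Spanier--Whitehead dual if and only if it is a finite strong Steiner complex.
\end{abstract}

\maketitle

\section*{Overview}

The Gray tensor product is the operation that governs lax transformations between higher categories. Ozornova, Rovelli and Verity \cite{ORV} proved that it is compatible with the homotopy theory of saturated complicial sets, which is now known to be that of $(\infty,\infty)$-categories \cite{Loubaton}, and Campion \cite{CampionGray} has since given a model-independent construction. With a biclosed tensor product in hand, one can ask for its duality theory. Which objects have duals? Which colimits are \emph{absolute}, that is, are also limits? For homotopy types the answer appears after stabilization. The dualizable spectra are the finite ones, and the absolute colimits are generated by shifts, pushouts and retracts. This fact underlies the notion of a stable $\infty$-category.

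The stabilization of $(\infty,\infty)$-categories is the $\infty$-category of \emph{categorical spectra} \cite{Stefanich}, to which Masuda \cite{Masuda} extended the Gray tensor product. He found that pushouts are not absolute there, whereas \emph{lax pushouts}
\[L\lpo{A}R=L\amalg_{A}([1]\otimes A)\amalg_{A}R\]
are. In \cite[Chapter 1]{Masuda} he posed the problem of classifying all absolute colimits, as the way to determine what stability means for higher categories.

In this paper we solve that problem, and we determine which $(\infty,\infty)$-categories become dualizable after stabilization.

\begin{mainthm}\leavevmode
\begin{enumerate}[leftmargin=*]
\item A weight for colimits enriched in categorical spectra is absolute if and only if it is built from zero and shifts of representable weights by finitely many lax pushouts and retracts. In particular, a categorical spectrum has a left dual if and only if it is built in this way from spheres.
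\item The suspension spectrum $\Sus C$ of an $(\infty,\infty)$-category $C$ has a left dual if and only if $C$ is the strict $\omega$-category associated with a finite strong Steiner complex.
\end{enumerate}
\end{mainthm}

No strictness, freeness or finiteness is assumed of $C$ in (2). Steiner's conditions \cite{Steiner} were introduced to make pasting diagrams such as orientals and cubes computable, and the theorem says that the Gray tensor product forces exactly these conditions. They are not invariant under taking opposites, and accordingly an object can have a left dual and no right dual (Corollary \ref{chiral}). We also obtain an analogue of Lazard's theorem on flat modules (Corollary \ref{lazard}).

The ``if'' direction of (1) is due to Masuda, who deduced from it that cubes, orientals and the objects of Joyal's category $\Theta$ are stably dualizable \cite[Theorem B]{Masuda}. The stable theory has been developed further by Heine \cite{Heine}, and coincidences of lax limits and colimits in dimension two were studied by Christ, Dyckerhoff and Walde \cite{CDW}. Ara, Gagna, Ozornova and Rovelli \cite{AGOR} characterized strong Steiner complexes among strict $\omega$-categories in terms of their generators. To our knowledge, the converse in (1) and the characterization (2) are new.

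For spectra, the classification holds because every spectrum is a filtered colimit of dualizable ones. This fails for categorical spectra. Our substitute is Proposition \ref{cellwise}, which says that colimits indexed by suitable categories with lax pushouts can still be computed on spaces of cells. It is similar in spirit to the necklace formulas for $(\infty,1)$-categories \cite{DS,BS}. Quillen's Theorem B takes care of composition along a Gray cylinder, and an explicit chain map exhibits every other composition as a retract of that one. Retracts were used in a related way by Campion \cite{CampionCubes} to prove that cubes are dense.

\tableofcontents

\section{Background on higher categories and categorical spectra}

This section fixes conventions and states the results from the literature on which the proof relies.

\subsection{\texorpdfstring{$(\infty,\infty)$}{(infinity,infinity)}-categories and Steiner complexes}

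We write $\Sigma A$ for the suspension of $A$, which has two objects and $A$ as the hom from the first to the second. The $j$-globe is $D_j=\Sigma^j[0]$. For $\theta,\theta'\in\Theta$, the wedge $\theta\vee\theta'$ is obtained by gluing the last object of $\theta$ to the first object of $\theta'$.

\begin{defn}
A \emph{flagged $(\infty,\infty)$-category} is a presheaf of spaces $Z$ on $\Theta$ that sends each square
\begin{equation}\label{segal}
\begin{tikzcd}
D_j\ar[r]\ar[d]&\Sigma^j\theta'\ar[d]\\
\Sigma^j\theta\ar[r]&\Sigma^j(\theta\vee\theta')
\end{tikzcd}
\qquad(j\ge0,\ \theta,\theta'\in\Theta)
\end{equation}
to a pullback. For objects $x,y$, the hom $Z(x,y)$ is the flagged $(\infty,\infty)$-category whose value at $\theta$ is the fiber of $Z(\Sigma\theta)\to Z([0])^2$ over $(x,y)$. We denote by $\wCat$ the $\infty$-category of $(\infty,\infty)$-categories, that is, of flagged ones that are Rezk complete in every dimension.
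\end{defn}

We refer to \cite[\S2]{CampionGray} for this description.

\begin{rmk}\label{completion}
The inclusion of $\wCat$ into flagged $(\infty,\infty)$-categories has a left adjoint $Z\mapsto\widehat Z$, which preserves finite products \cite{Rezk}. It can therefore be computed by first completing all homs and then completing the resulting enriched $\infty$-category. The second step is fully faithful and essentially surjective \cite[\S5]{GH}. Hence $Z\to\widehat Z$ is surjective on objects up to equivalence, and $\widehat Z(x,y)$ is the completion of $Z(x,y)$.
\end{rmk}

A \emph{based complex} is a non-negatively graded chain complex $K$ of abelian groups with a finite homogeneous basis and an augmentation $\varepsilon\colon K_0\to\mathbb Z$ that takes the value $1$ on basis elements. A chain is \emph{positive} if all its coefficients are $\ge0$, and a linear map is positive if it preserves positive chains. Morphisms of based complexes are positive chain maps that preserve $\varepsilon$. Every chain is uniquely of the form $x=x^+-x^-$, with $x^+$ and $x^-$ positive and of disjoint support.

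An \emph{$n$-cell} of $K$ is a table of positive chains $x_k^-,x_k^+\in K_k$, for $0\le k\le n$, such that
\[x_n^-=x_n^+,\qquad \partial x_k^\pm=x_{k-1}^+-x_{k-1}^-,\qquad\varepsilon x_0^\pm=1.\]
The cells form a strict $\omega$-category $\nu K$. The \emph{atom} of a basis element $b$ of degree $n$ is the table given by $\at b_n^\pm=b$ and $\at b_{k-1}^\pm=(\partial\at b_k^\pm)^\pm$.

\begin{defn}[\cite{Steiner}]
A \emph{finite strong Steiner complex}, or \emph{Steiner complex} for short, is a based complex with the following two properties.
\begin{enumerate}[leftmargin=*]
\item It is \emph{unital}: $\varepsilon\at b_0^-=\varepsilon\at b_0^+=1$ for every basis element $b$.
\item It admits a \emph{Steiner order}: a total order on the basis such that $a<b$ whenever $a$ occurs in $(\partial b)^-$, and $b<a$ whenever $a$ occurs in $(\partial b)^+$.
\end{enumerate}
We denote by $\St$ the category of Steiner complexes.
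\end{defn}

\begin{rmk}\label{atomorder}
Given a Steiner order and a basis element $b$ of degree $n>k$, the chain $\at b_k^-$ is supported on elements $<b$ and $\at b_k^+$ on elements $>b$. This follows by descending induction on $k$.
\end{rmk}

Steiner complexes are closed under the tensor product of chain complexes, with $\partial(x\otimes y)=\partial x\otimes y+(-1)^{|x|}x\otimes\partial y$. The arrow $[1]$ corresponds to the complex with basis $0,1,\iota$ and $\partial\iota=1-0$. Thus
\[\partial(\iota\otimes x)=1\otimes x-0\otimes x-\iota\otimes\partial x.\]

\begin{thm}[{\cite{Steiner,CampionPasting,CampionGray}}]\label{steinerfacts}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The functor $\nu\colon\St\to\wCat$ is fully faithful. Its image contains $\Theta$, and is therefore dense.
\item The Gray tensor product is a biclosed monoidal structure on $\wCat$ for which $\nu$ is monoidal.
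\item Let $b$ be a basis element of degree $n$ of a Steiner complex $K$ that occurs in no boundary. Then the atom of $b$ exhibits $\nu K$ as the pushout of $\nu(K\smallsetminus b)\leftarrow\partial D_n\to D_n$ in $\wCat$.
\end{enumerate}
\end{thm}

From now on we regard $\St$ as a full subcategory of $\wCat$.

By a \emph{module} over a presentably monoidal $\infty$-category we mean a presentable $\infty$-category with a left action that preserves colimits in each variable. A \emph{lax module functor} $G$ comes with coherent maps $A\otimes G(a)\to G(A\otimes a)$, and is a \emph{module functor} if these are equivalences. Right adjoints of module functors are lax module functors.

\begin{defn}
Let $\cM$ be an $\wCat$-module. The \emph{lax pushout} of a span $L\leftarrow A\to R$ in $\cM$ is
\[L\lpo{A}R=L\amalg_{\{0\}\otimes A}([1]\otimes A)\amalg_{\{1\}\otimes A}R.\]
A full subcategory of $\cM$ is \emph{lax closed} if it contains the initial object and is closed under lax pushouts and retracts. The \emph{lax closure} of a set of objects is the smallest lax closed subcategory containing it. It is essentially small.
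\end{defn}

\subsection{Categorical spectra and their modules}

For a pointed $(\infty,\infty)$-category $X$, write $\Omega X=X(*,*)$. A \emph{categorical spectrum} is a sequence of pointed $(\infty,\infty)$-categories $X_n$ with equivalences $X_n\simeq\Omega X_{n+1}$. These form a presentable $\infty$-category
\[\CatSp=\lim\bigl(\cdots\xrightarrow{\Omega}\wCat_*\xrightarrow{\Omega}\wCat_*\bigr),\]
in which filtered colimits are computed levelwise and commute with finite limits. The functor $\Omega^\infty\colon X\mapsto X_0$ has a left adjoint $\Sus\colon\wCat\to\CatSp$.

\begin{thm}[{\cite{Stefanich}, \cite[Chapter 1 and Theorem A]{Masuda}}]\label{spectrafacts}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The functor $X\mapsto X_0$, regarded as taking values in commutative monoids in $\wCat$, has a fully faithful left adjoint. In particular, $\Omega^\infty\Sus C$ is the free commutative monoid $\coprod_{m\ge0}C^m_{h\mathfrak S_m}$.
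\item There is a biclosed monoidal structure on $\CatSp$ for which $\Sus$ is monoidal. It is obtained from the Gray smash product on $\wCat_*$ by universally inverting the directed circle $S^1=[1]/\{0,1\}$.
\item Let $S^n\in\CatSp$, for $n\in\mathbb Z$, be the tensor powers of the circle, so that $S^0$ is the unit. Then $X_n\simeq\Omega^\infty(X\otimes S^n)$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{mirror}
The involution $(-)^\op$ of $\wCat$, which reverses the cells of odd dimension, reverses the order of the Gray tensor product and fixes $S^1$. By the universal property in (2), it extends to an autoequivalence of $\CatSp$ that reverses the tensor product. So the order of the factors is a matter of convention. With our sign rule the circle in (3) stands on the right, whereas \cite{Masuda} writes it on the left.
\end{rmk}

For an object $a$ of a $\CatSp$-module $\cM$, we denote by $\Hom(a,-)\colon\cM\to\CatSp$ the right adjoint of $-\otimes a$. The objects $S^n\otimes a$ are the \emph{shifts} of $a$. We regard $\cM$ as an $\wCat$-module through $\Sus$.

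\begin{defn}
An object $a$ of a $\CatSp$-module $\cM$ is \emph{atomic} if $\Hom(a,-)$ preserves colimits and is a module functor. A set $\cG$ of objects \emph{generates} $\cM$ if the functors $\Hom(g,-)$, for $g\in\cG$, are jointly conservative.
\end{defn}

\begin{ex}\label{examples}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The module $\CatSp$ is generated by the atomic object $S^0$. An object $X$ is atomic if and only if it has a \emph{left dual}, meaning an object $X^\vee$ with maps $S^0\to X\otimes X^\vee$ and $X^\vee\otimes X\to S^0$ that satisfy the triangle identities. In that case $\Hom(X,-)\simeq-\otimes X^\vee$, and $X\otimes-$ is right adjoint to $X^\vee\otimes-$.
\item The presheaves, or \emph{weights}, on a small $\CatSp$-enriched $\infty$-category form a module, of which the representables are atomic generators \cite{Hinich}. Following Street's characterization \cite{Street}, we call a weight \emph{absolute} if it is atomic.
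\end{enumerate}
\end{ex}

Lax pushouts are the colimits weighted by the presheaf $w=(S^0\to\Sus[1]\leftarrow S^0)$ on the walking span.

\begin{thm}[{\cite[Theorem B]{Masuda}}]\label{masuda}
The weight $w$ is absolute.
\end{thm}

By Remark \ref{mirror}, this statement does not depend on the side on which $\CatSp$ acts.

\begin{cor}\label{atomicclosed}
The atomic objects of a $\CatSp$-module form a lax closed subcategory that is stable under shifts.
\end{cor}

\begin{proof}
If $M$ is the lax pushout of a span $D$ of atomic objects, then $\Hom(M,-)\simeq\Hom(w,\Hom(D,-))$ is a composite of two colimit-preserving module functors. For shifts we have $\Hom(S^n\otimes a,-)\simeq\Hom(a,-)\otimes S^{-n}$. The cases of the zero object and of retracts are immediate.
\end{proof}

\section{The main theorem}

The two parts of the Main Theorem follow from these more precise statements.

\begin{thm}\label{absolute}
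Let $\cM$ be a $\CatSp$-module generated by a set $\cG$ of atomic objects, and let $\cA$ be the lax closure of the set of shifts of objects of $\cG$. For $W\in\cM$ the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item $W$ belongs to $\cA$.
\item $W$ is atomic.
\item $\Hom(W,-)$ preserves colimits.
\end{enumerate}
\end{thm}

\begin{thm}\label{steiner}
For an $(\infty,\infty)$-category $C$ the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item $C$ is a finite strong Steiner complex.
\item $C$ belongs to the lax closure of the point in $\wCat$.
\item $\Sus C$ has a left dual.
\item $\Hom(\Sus C,-)\colon\CatSp\to\CatSp$ preserves colimits.
\end{enumerate}
\end{thm}

We record some consequences before turning to the proofs. Applying Theorem \ref{absolute} to the two modules of Example \ref{examples} gives the first one.

\begin{cor}\label{weights}
The absolute weights on a small $\CatSp$-enriched $\infty$-category $\cC$ form the lax closure of the shifts of the representables. So $\cC$ is Cauchy complete, meaning that every absolute weight is representable, if and only if the representables contain $0$ and are closed under shifts, lax pushouts and retracts.

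Likewise, the categorical spectra with a left dual form the lax closure $\cP$ of the spheres $S^n$, $n\in\mathbb Z$.
\end{cor}

\begin{ex}
By Theorem \ref{steiner}, the suspension spectrum of a space has a left dual only if the space is a finite set. That of an $(\infty,1)$-category has one only if the category is free on a finite graph without directed cycles. In particular, the free category on one endomorphism gives a compact categorical spectrum that has no left dual.
\end{ex}

\begin{cor}\label{chiral}
The categorical spectrum $\Sus C$ has a right dual if and only if $C^\op$ is a Steiner complex. There is a finite $2$-category whose suspension spectrum has a left dual and no right dual.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{steiner} and Remark \ref{mirror}. For the second, let $K$ have vertices $u,x,y,v$, edges
\[f_1\colon u\to x,\quad f_2\colon x\to v,\quad g_1\colon u\to y,\quad g_2\colon y\to v,\quad m\colon x\to y,\]
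and one further basis element $\alpha$ with $\partial\alpha=g_1+g_2-f_1-f_2$. It is unital, and
\[u<f_1<x<f_2<\alpha<g_1<m<y<g_2<v\]
is a Steiner order. In $K^\op$ the edges are reversed, so a Steiner order would have to satisfy $x<f_1<\alpha<g_2<y<m<x$.
\end{proof}

Call a categorical spectrum $X$ \emph{flat} if $X\otimes-$ preserves finite limits. The next statement is a corollary of the proofs of the two theorems, and we prove it after them.

\begin{cor}\label{lazard}
A categorical spectrum is flat if and only if it is a filtered colimit of objects of $\cP$. A suspension spectrum $\Sus C$ is flat if and only if $C$ is a filtered colimit of Steiner complexes.
\end{cor}

\subsection{The formal part of the proof}

We deduce the theorems from two propositions, which are proved in the last two subsections.

\begin{prop}\label{generation}
The lax closure of the point in $\wCat$ is $\St$.
\end{prop}

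\begin{prop}\label{cellwise}
Let $\cA$ be a small lax closed subcategory of an $\wCat$-module $\cM$. Let $W\in\cM$, put $J=\cA_{/W}$, and let $G\colon\cM\to\wCat$ be a lax module functor. Define a presheaf of spaces on $\St$ by
\[Z(K)=\colim_{a\in J}\Map(K,G(a)).\]
\begin{enumerate}[leftmargin=*]
\item The restriction of $Z$ to $\Theta$ is a flagged $(\infty,\infty)$-category.
\item Let $x,y$ be objects of $G(\varnothing)$, where $\varnothing$ is the initial object. For every $\theta\in\Theta$, the canonical map
\[\colim_{a\in J}\Map\bigl(\theta,G(a)(x,y)\bigr)\to Z(x,y)(\theta)\]
is an equivalence.
\end{enumerate}
\end{prop}

Note that $J$ has an initial object, so it is weakly contractible. Colimits over $J$ of pointed objects are therefore computed on underlying objects. Note also that a cocone in $\CatSp$ is a colimit if it is one at every level.

\begin{lem}\label{lifting}
Let $\cA$, $\cM$ and $J$ be as in Proposition \ref{cellwise}, and let $G\colon\cM\to\CatSp$ be a lax $\wCat$-module functor. Then every map
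\[S^0\to\colim_{a\in J}G(a)\]
factors through $G(a)$ for some $a\in J$.
\end{lem}

\begin{proof}
By Theorem \ref{spectrafacts}(3), each $a\mapsto G(a)_n$ is a lax module functor to $\wCat$. Proposition \ref{cellwise}(1) gives pointed flagged $(\infty,\infty)$-categories
\[Z_n(\theta)=\colim_{a\in J}\Map(\theta,G(a)_n),\]
and $\widehat Z_n$ is the colimit of the $G(a)_n$ in $\wCat_*$. By Proposition \ref{cellwise}(2), applied to the base point, the canonical map $Z_n\to Z_{n+1}(*,*)$ is an equivalence. By Remark \ref{completion}, so is $\widehat Z_n\to\Omega\widehat Z_{n+1}$.

The levelwise colimits thus form a categorical spectrum, which is then the colimit in $\CatSp$. A map from $S^0$ to it is an object of $\widehat Z_0$. By Remark \ref{completion} this object comes from $Z_0([0])$, and hence from some $G(a)_0$.
\end{proof}

\begin{lem}\label{density}
In the situation of Theorem \ref{absolute}, every $W\in\cM$ is the colimit of the projection $J=\cA_{/W}\to\cM$.
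\end{lem}

\begin{proof}
For $b\in\cA$, the functor $-\otimes b\colon\wCat\to\cM$ preserves the initial object, lax pushouts and retracts. By Proposition \ref{generation} it sends $\St$ into $\cA$.

Now let $g\in\cG$, $\theta\in\Theta$ and $n\ge0$. Then $c=\theta\otimes S^{-n}\otimes g$ belongs to $\cA$, and
\[\Map(\theta,\Hom(g,-)_n)\simeq\Map(c,-).\]
By the Yoneda lemma, $\colim_{a\in J}\Map(c,a)\simeq\Map(c,W)$. It follows that $\Hom(g,W)$ is the colimit of the $\Hom(g,a)$ at every level, and hence in $\CatSp$. The functors $\Hom(g,-)$ preserve colimits and are jointly conservative, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absolute}]
Condition (1) implies (2) by Corollary \ref{atomicclosed}, and (2) implies (3) by definition. Assume (3). Lemma \ref{density} gives
\[\Hom(W,W)\simeq\colim_{a\in\cA_{/W}}\Hom(W,a).\]
By Lemma \ref{lifting}, applied to $G=\Hom(W,-)$, the identity of $W$ factors through some $a\in\cA$. So $W$ is a retract of $a$, and belongs to $\cA$.
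\end{proof}

To return from spectra to categories we use the following observation.

\begin{lem}\label{desuspend}
For functors $Q\to C\leftarrow K$ in $\wCat$, every map $\Sus Q\to\Sus K$ over $\Sus C$ is induced by a functor $Q\to K$ over $C$.
\end{lem}

\begin{proof}
By Theorem \ref{spectrafacts}(1), such a map is a functor $Q\to\coprod_mK^m_{h\mathfrak S_m}$ lifting the composite $Q\to C\subset\coprod_mC^m_{h\mathfrak S_m}$. The preimage of the summand $C$ is the summand $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steiner}]
Conditions (1) and (2) are equivalent by Proposition \ref{generation}. Since $\Sus$ preserves lax pushouts, (2) implies (3) by Corollary \ref{atomicclosed}. Clearly (3) implies (4).

Assume (4). Then the lax module functor $G=\Hom(\Sus C,\Sus-)$ on $\wCat$ preserves colimits. As $\St$ is dense, we get
\[\Hom(\Sus C,\Sus C)\simeq\colim_{K\in\St_{/C}}\Hom(\Sus C,\Sus K).\]
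The subcategory $\St$ is lax closed by Proposition \ref{generation}. So Lemma \ref{lifting} provides a functor $K\to C$, with $K\in\St$, such that $\Sus K\to\Sus C$ has a section. By Lemma \ref{desuspend}, $K\to C$ has a section. Thus $C$ is a retract of $K$, and belongs to $\St$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lazard}]
Objects of $\cP$ are flat by Example \ref{examples}(1), and flatness is preserved by filtered colimits. This proves both ``if'' statements. For the converses we follow the argument used for modules over a ring \cite{Lazard}.

Let $X$ be flat. By Lemma \ref{density} it suffices to show that $\cP_{/X}$ is filtered. Take a finite diagram $(P_i\to X)$ in $\cP_{/X}$ and put $Q=\colim_iP_i$ and $Y=\Hom(Q,S^0)\simeq\lim_iP_i^\vee$. For every flat $T$, the natural map
\[T\otimes Y\to\lim_i(T\otimes P_i^\vee)\simeq\Hom(Q,T)\]
is an equivalence. So $Q\to X$ corresponds to a map $S^0\to X\otimes Y$. By Lemmas \ref{density} and \ref{lifting}, applied to $G=-\otimes Y$, this map factors through $P\otimes Y$ for some $P\in\cP_{/X}$. Since $P$ is flat, this means that $Q\to X$ factors through $P$. Hence the diagram has a cocone in $\cP_{/X}$.

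If $X=\Sus C$ is flat, we apply the same argument to a finite diagram $(K_i\to C)$ in $\St_{/C}$, with $G=\Sus(-)\otimes Y$. It shows that $\Sus\colim_iK_i\to\Sus C$ factors through $\Sus K$ for some $K\in\St_{/C}$. By Lemma \ref{desuspend} the diagram has a cocone. So $\St_{/C}$ is filtered, and its colimit is $C$.
\end{proof}

\subsection{Proof of Proposition \ref{generation}}

We show that $\St$ is closed under lax pushouts (Lemma \ref{closedpushout}), that it is closed under retracts (Lemma \ref{closedretract}), and that it is contained in the lax closure of the point (Lemma \ref{built}). As $\St$ contains $\varnothing$ and the point, the proposition follows.

\begin{lem}\label{closedpushout}
The lax pushout in $\wCat$ of a span $L\xleftarrow{f}A\xrightarrow{g}R$ of Steiner complexes is the Steiner complex
\[M=(0\otimes L)\oplus(\iota\otimes A)\oplus(1\otimes R),\]
with the evident basis and with $\partial(\iota\otimes x)=1\otimes gx-0\otimes fx-\iota\otimes\partial x$.
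\end{lem}

\begin{proof}
Choose Steiner orders on $L$, $A$ and $R$. We obtain one on $M$ by listing first the basis of $L$, then that of $A$ in reverse order, and then that of $R$.

Let $a$ be a basis element of $A$ of degree $n$. Descending induction on $k\le n$ gives
\[\at{\iota\otimes a}_k^-=0\otimes f\at a_k^-+\iota\otimes\at a_{k-1}^+,\qquad
\at{\iota\otimes a}_k^+=1\otimes g\at a_k^++\iota\otimes\at a_{k-1}^-,\]
where $\at a_{-1}^\pm=0$. Indeed, these two chains are positive, have disjoint support, and their difference is the boundary of the entries in degree $k+1$. Taking $k=0$ shows that $M$ is unital.

The same formula shows that the canonical morphism $[1]\otimes A\to M$ sends the atom of $\iota\otimes a$ to the atom of $\iota\otimes a$. Add the basis elements $\iota\otimes a$ one at a time, in order of degree. By Theorem \ref{steinerfacts}(3), both $A\amalg A\to[1]\otimes A$ and $L\amalg R\to M$ are then composites of attachments of the same globes, along compatible attaching maps. So the second map is a pushout of the first.
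\end{proof}

The remaining arguments use Steiner orders through the following construction.

\begin{defn}\label{cut}
Let $U$ be a subset of the basis of a based complex $K$. Let $\pi$ be the coordinate projection of $K$ onto the span of $U$, and put
\[h=\pi\partial-\partial\pi.\]
We call $U$ a \emph{cut} if $h$ is positive.
\end{defn}

For a basis element $b$, we have $hb=\pi\partial b$ if $b\notin U$, and $hb=-(1-\pi)\partial b$ if $b\in U$. So $U$ is a cut exactly when $(\partial b)^-$ is supported outside $U$ for all $b\notin U$, and $(\partial b)^+$ is supported in $U$ for all $b\in U$. In particular, \emph{a total order on the basis is a Steiner order if and only if all its final segments are cuts}. Note also that
\[\partial h=\partial\pi\partial=-h\partial.\]

\begin{lem}\label{section}
If $U$ is a cut of $K$, then the formula
\[s(x)=0\otimes(1-\pi)x+\iota\otimes hx+1\otimes\pi x\]
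defines a morphism $s\colon K\to[1]\otimes K$, which is a section of the projection $[1]\otimes K\to K$.
\end{lem}

\begin{proof}
The map $s$ is positive, preserves the augmentation and is a section. It is a chain map because
\begin{align*}
\partial s(x)&=0\otimes\bigl(\partial(1-\pi)x-hx\bigr)-\iota\otimes\partial hx+1\otimes(\partial\pi x+hx)\\
&=0\otimes(1-\pi)\partial x+\iota\otimes h\partial x+1\otimes\pi\partial x.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{built}
Every Steiner complex belongs to the lax closure of the point.
\end{lem}

\begin{proof}
We use induction on the dimension $n$ of $K$, and then on the number of basis elements of degree $n$. If $n\le0$ then $K$ is a finite set, and coproducts are lax pushouts over $\varnothing$.

Let $n\ge1$. Fix a Steiner order and a basis element $c$ of degree $n$, and put $K'=K\smallsetminus c$ and $c^\pm=(\partial c)^\pm$. Let $A$ be the complex obtained from the $(n-1)$-skeleton of $K$ by adding a new basis element $a$ of degree $n-1$, with $\partial a=\partial c^+=\partial c^-$. If $n=1$, then $a$ is simply a new vertex. Below degree $n-1$ the atom of $a$ agrees with that of $c$. So $A$ is unital, and by Remark \ref{atomorder} we obtain a Steiner order on $A$ by putting $a$ in the position of $c$.

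Let $f,g\colon A\to K'$ be the morphisms that extend the inclusion of the skeleton by $f(a)=c^-$ and $g(a)=c^+$. Let $M$ be their lax pushout, as described in Lemma \ref{closedpushout}. By induction $K'$ and $A$ lie in the lax closure of the point, and hence so does $M$. We show that $K$ is a retract of $M$.

Define $r\colon M\to K$ to be the inclusion on both copies of $K'$, to send $\iota\otimes a$ to $c$, and to send every other basis element $\iota\otimes b$ to zero. This is a morphism.

In the other direction, let $U$ be the set of basis elements $>c$, which is a cut of $K'$. Since $h$ lowers degrees, the formula of Lemma \ref{section} defines a morphism $s\colon K'\to M$. Extend it to $K$ by $s(c)=\iota\otimes a$. We have $\pi\partial c=c^+$ and $h\partial c=-\partial\pi\partial c=-\partial a$, and therefore
\[s(\partial c)=-0\otimes c^--\iota\otimes\partial a+1\otimes c^+=\partial(\iota\otimes a).\]
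So $s\colon K\to M$ is a morphism, and $rs=\id$.
\end{proof}

\begin{lem}\label{closedretract}
A retract in $\wCat$ of a Steiner complex is a Steiner complex.
\end{lem}

\begin{proof}
A retract of $K\in\St$ is a presheaf of sets on $\Theta$, and it splits an idempotent morphism $e\colon K\to K$. It suffices to show that the image $K'=e(K)$ has a basis which makes it a Steiner complex, and whose positive chains are exactly the positive chains of $K$ that lie in $K'$. For then $K'$ splits the same idempotent in $\St$.

\emph{The basis.} Write $x_b$ for the coefficient of a basis element $b$ in $x\in K$. The equation $e^2=e$ reads
\[(eb)_a=\sum_c(eb)_c\,(ec)_a,\]
and all terms are non-negative. Taking $a=b$ gives $(eb)_b\in\{0,1\}$. Let $B_0$ be the set of those $b$ with $(eb)_b=1$. For distinct $a,b\in B_0$ the equation gives $(eb)_a\ge2(eb)_a$, so $(eb)_a=0$.

The coordinate projection $K'\to\mathbb Z^{B_0}$ therefore sends the elements $eb$, for $b\in B_0$, to the standard basis. It is an isomorphism, because the rank of $K'$ is the trace of $e$, which is $|B_0|$. So these elements form a basis of $K'$, and every $x\in K'$ satisfies $x=\sum_{b\in B_0}x_b\,eb$. In particular, $x$ is positive for this basis if and only if it is positive in $K$.

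\emph{The order.} Let $U$ be a final segment of a Steiner order on $K$, with associated maps $\pi$ and $h$. For $b\in B_0$, the chain $eb-b$ is positive and is annihilated by $e$. Since $e$ is positive, it annihilates each basis element occurring in $eb-b$. Hence $e\pi(eb)=e\pi b$.

It follows that the restriction of $e\pi$ to $K'$ is the coordinate projection $\pi'$ onto the span of the $eb$ with $b\in B_0\cap U$. Then $\pi'\partial-\partial\pi'=eh$ is positive on $K'$. So all final segments of the induced order on $B_0$ are cuts of $K'$, and this order is a Steiner order.

\emph{Unitality.} Let $b'=eb$ be a basis element of $K'$ of degree $n\ge1$, and let $\at{b'}$ be its atom in $K'$. The two chains $\at{b'}_0^\pm$ differ by a boundary, so they have the same augmentation $d$. We must show that $d=1$.

We first show that $d\ge1$. Let $y\neq0$ be a positive chain of $K$ of positive degree, and let $c$ be the least basis element occurring in it. Since $K$ is unital, $(\partial c)^-\ne0$. An element of its support is $<c$, so it does not occur in $(\partial c')^+$ for any $c'$ in the support of $y$. Thus $\partial y$ is not positive. This applies in particular to chains of $K'$, and descending induction gives $\at{b'}_k^-\ne0$ for all $k$. So $d\ge1$.

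To show that $d\le1$, let $\pi$ and $h$ now belong to the cut of $K'$ formed by the basis elements $>b'$. By Remark \ref{atomorder},
\[h\at{b'}_k^-=\at{b'}_{k-1}^+\quad(0<k\le n),\qquad h\at{b'}_k^+=\at{b'}_{k-1}^-\quad(0<k<n).\]
Put $w_k=\varepsilon h^k\colon K'_k\to\mathbb Z$. Then $d=w_n(b')$. Each $w_k$ is non-negative on positive chains, and $w_k\partial=\pm\varepsilon\partial h^k=0$. For any cell $x$ of $K'$ and $k\geq1$ we get
\[w_k(x_k^\pm)=w_{k-1}(\pi\partial x_k^\pm)=w_{k-1}(\pi x_{k-1}^+)-w_{k-1}(\pi x_{k-1}^-)\le w_{k-1}(x_{k-1}^+).\]
Since $w_0(x_0^+)=1$, it follows that $w_k(x_k^\pm)\le1$. The image under $e$ of the atom of $b$ in $K$ is a cell of $K'$ with top entry $b'$. Hence $d\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{cellwise}}

We use Quillen's Theorem B in the following form \cite[\S4.6]{Cisinski}. Let $p\colon E\to B$ be a functor of $\infty$-categories such that every morphism $b\to b'$ of $B$ induces a weak homotopy equivalence of comma categories $b'/p\to b/p$. Then $|b/p|$ is the fiber of $|E|\to|B|$ over $b$.

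\begin{proof}[Proof of Proposition \ref{cellwise}]
For $K\in\St$, let $E(K)$ be the $\infty$-category of pairs $(a,x)$ with $a\in J$ and $x\colon K\to G(a)$. Then $Z(K)=|E(K)|$. We first show that $Z$ sends lax pushouts to limits, in steps (1)--(3), and then deduce the two assertions.

\begin{enumerate}[leftmargin=*]
\item \emph{The comma categories.} Fix a span $L\leftarrow A\to R$ in $\St$, with lax pushout $M\in\St$, and consider the restriction functor
\[p\colon E(M)\to E(L)\times E(R).\]
For $a\in\cM$, let $\Gamma(a)$ be the $\infty$-category defined by
\[\Map([k],\Gamma(a))=\Map([k]\otimes A,G(a)).\]
Its objects are the functors $A\to G(a)$, and its morphisms are the lax transformations between them. A functor $x$ from $L$ or $R$ to $G(a)$ restricts to an object $\bar x$ of $\Gamma(a)$.

Let $\xi_0=(a_0,x_0)\in E(L)$ and $\xi_1=(a_1,x_1)\in E(R)$. By the universal property of $M$, the comma category $H(\xi_0,\xi_1)=(\xi_0,\xi_1)/p$ is the $\infty$-category of pairs consisting of
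\begin{equation}\label{comma}
\text{a cospan }a_0\xrightarrow{u_0}a\xleftarrow{u_1}a_1\text{ in }J\quad\text{and a morphism }\alpha\colon u_0\bar x_0\to u_1\bar x_1\text{ in }\Gamma(a).
\end{equation}

\item \emph{The hypothesis of Theorem B.} A morphism $\xi_0\to\xi_0'$ in $E(L)$ is given by a morphism $v\colon a_0\to a_0'$ in $J$, with $\xi_0'=(a_0',vx_0)$. It induces
\[v^*\colon H(\xi_0',\xi_1)\to H(\xi_0,\xi_1).\]
We construct a homotopy inverse $T_v$.

The lax module structure of $G$ gives a functor
\[[1]\otimes A\xrightarrow{[1]\otimes\bar x_0}[1]\otimes G(a_0)\longrightarrow G([1]\otimes a_0).\]
This is a morphism $\kappa$ of $\Gamma([1]\otimes a_0)$, from the copy of $\bar x_0$ at the end $0$ to the copy at the end $1$. By naturality, the projection $[1]\otimes a_0\to a_0$ sends $\kappa$ to the identity of $\bar x_0$.

Given an object $(a,u_0,u_1,\alpha)$ of $H(\xi_0,\xi_1)$, form the lax pushout
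\[b=a_0'\lpo{a_0}a\]
of $v$ and $u_0$. It belongs to $\cA$. It maps to the ordinary pushout $a_0'\amalg_{a_0}a$ and hence to $W$, so it is an object of $J$. Let $i\colon a_0'\to b$ and $j\colon a\to b$ be the two inclusions. In $\Gamma(b)$, the image of $\kappa$ is a morphism $iv\bar x_0\to ju_0\bar x_0$. We set
\[T_v(a,u_0,u_1,\alpha)=(b,\ i,\ ju_1,\ j\alpha\circ\kappa)\in H(\xi_0',\xi_1).\]
Here $\kappa$ is a fixed morphism, and $b$ is functorial as an object under $[1]\otimes a_0$. So this defines a functor $T_v$, which also depends functorially on $v$.

Suppose that the given object is $v^*(a,u_0',u_1,\alpha)$, so that $u_0=u_0'v$. Then $u_0'$ and the identity of $a$ induce a morphism
\[b\to a_0'\amalg_{a_0}a\to a\]
in $J$. It carries $i$ to $u_0'$, carries $j$ to the identity, and carries $\kappa$ to an identity morphism. These morphisms define a natural transformation $T_vv^*\to\id$.

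In the case $v=\id$ this gives $T_{\id}\to\id$. On the other hand, the morphisms $a_0\lpo{a_0}a\to a_0'\lpo{a_0}a$ induced by $v$ define a natural transformation $T_{\id}\to v^*T_v$. Altogether we have
\[T_vv^*\to\id\qquad\text{and}\qquad\id\leftarrow T_{\id}\to v^*T_v,\]
so $v^*$ is a weak homotopy equivalence.

For a morphism $\xi_1\to\xi_1'$ the argument is the same. One uses the lax pushout $a\lpo{a_1}a_1'$, and follows $\alpha$ by the morphism $\kappa$ associated with $\bar x_1$.

\item \emph{Lax pushouts go to limits.} By Theorem B, the fiber of
\[Z(M)\to Z(L)\times Z(R)\]
over $(\xi_0,\xi_1)$ is $|H(\xi_0,\xi_1)|$. This applies in particular to the span $A\leftarrow A\to A$, whose lax pushout is $[1]\otimes A$. The description \eqref{comma} involves $x_0$ and $x_1$ only through their restrictions to $A$. So the square
\[\begin{tikzcd}
Z(M)\ar[r]\ar[d]&Z([1]\otimes A)\ar[d]\\
Z(L)\times Z(R)\ar[r]&Z(A)\times Z(A)
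\end{tikzcd}\]
induces equivalences on all vertical fibers, and is a pullback. In other words,
\begin{equation}\label{excision}
Z(L\lpo{A}R)\simeq Z(L)\times_{Z(A)}Z([1]\otimes A)\times_{Z(A)}Z(R).
\end{equation}

\item \emph{The Segal conditions.} Consider a square \eqref{segal}, and write
\[A=D_j,\qquad L=\Sigma^j\theta,\qquad R=\Sigma^j\theta',\qquad K=\Sigma^j(\theta\vee\theta').\]
The complexes $L$ and $R$ are spanned by subsets of the basis of $K$, and $L\cap R=A$.

A Steiner order on a complex induces one on its suspension, in which the new source vertex comes first and the new target vertex comes last. By induction, every object of $\Theta$ has a Steiner order that begins with its first vertex and ends with its last vertex, the order on a wedge being obtained by concatenation. Order the basis of $K$ in this way. Let $U$ be the set of basis elements that come after the top element of $A$, which is the $j$-fold suspension of the wedge point. Then $U$ is a cut, its elements lie in $R$, and the basis elements outside $U$ lie in $L$.

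Let $s\colon K\to[1]\otimes K$ be the section of Lemma \ref{section}. If $b\notin U$, then $b\in L$ and so $hb=\pi\partial b$ lies in $L\cap R=A$. If $b\in U$, then $b\in R$ and so $hb=-(1-\pi)\partial b$ lies in $A$ as well. Moreover $\pi L\subset A$ and $(1-\pi)R\subset A$. Using Lemma \ref{closedpushout} to regard lax pushouts as subcomplexes of $[1]\otimes K$, we see that $s$ restricts to a map from the square on the left to the square on the right:
\[\begin{tikzcd}
A\ar[r]\ar[d]&R\ar[d]\\
L\ar[r]&K
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
A\lpo{A}A\ar[r]\ar[d]&A\lpo{A}R\ar[d]\\
L\lpo{A}A\ar[r]&L\lpo{A}R.
\end{tikzcd}\]
The projection $[1]\otimes K\to K$ restricts to a map in the other direction. So the left square is a retract of the right square. By \eqref{excision}, applied to each corner, $Z$ sends the right square to a pullback. A retract of a pullback is a pullback, and this proves assertion (1).

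\item \emph{The homs.} Let $\theta\in\Theta$, and let $A$ be the complex $\theta$ with its differential negated. It is a Steiner complex, with the reversed order. By Lemma \ref{closedpushout} we have $[0]\lpo{A}[0]\cong\Sigma\theta$. Apply step (3) to this span, with $\xi_0=(\varnothing,x)$ and $\xi_1=(\varnothing,y)$. The fiber of $Z(\Sigma\theta)\to Z([0])^2$ over $(x,y)$ is $Z(x,y)(\theta)$ by definition. Since $\varnothing$ is initial in $J$, the comma category $H(\xi_0,\xi_1)$ consists of an object $a\in J$ together with a functor $\theta\to G(a)(x,y)$. Hence
\[Z(x,y)(\theta)\simeq|H(\xi_0,\xi_1)|\simeq\colim_{a\in J}\Map\bigl(\theta,G(a)(x,y)\bigr),\]
which is assertion (2).\qedhere
\end{enumerate}
\end{proof}

\end{document}
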